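# The detection boundary of an arbitrary signal set in nearly Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a signal from an arbitrary set $\Theta\subset\mathbb R^n$ when the noise distribution is not known exactly. The noise is centred, and the Hessian of its negative log-density lies between $I$ and $(1-\eta)^{-1}I$. We show that the minimax risk is governed by one number: the largest margin by which a convex $1$-Lipschitz function on $\Theta$ exceeds its Gaussian mean. For strongly log-concave noise ($\eta=1$), this gives the detection boundary of every signal set with the sharp constant. For each $\eta>0$, it gives the boundary within a factor $\sqrt\eta$, uniformly in the dimension, and this factor cannot be improved. The characterisation by the focused Gaussian width conjectured by Mendelson, Paouris and Vershynin therefore holds under arbitrarily small uncertainty about the noise, although it fails for exactly Gaussian noise. We also compute finite-sample boundaries for sparse and rank-one signals, bound the delay in online detection, and show that the third summand in Talagrand's convexity theorem can be made arbitrarily small.

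## 1 Introduction

Deciding whether a noisy vector contains a structured signal is a basic task in surveillance, imaging and network monitoring. The usual solution is to scan, that is, to correlate the data with a family of templates and report the largest value. When the noise is exactly Gaussian, scanning can be far from optimal. Chi-squared tests, higher criticism and polynomial statistics do better on particular signal sets, and optimal tests have largely been found one set at a time.

These improvements use detailed knowledge of the noise distribution, which is rarely available. We address two questions:

- which geometric feature of an arbitrary signal set determines whether detection is possible when the noise is only approximately Gaussian;
- and whether any test can then do substantially better than a scan.

To be specific, we observe $Y=\theta+\xi\in\mathbb R^n$ and test $\theta=0$ against $\theta\in\Theta$, where $\Theta$ is any nonempty set. The law of $\xi$ is an unknown member of a class $\mathcal N_\eta$, defined in Assumption 1, which shrinks to the standard Gaussian as $\eta\to0$. The minimax risk is
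$$
R_\eta(\Theta)=\inf_{\varphi}\Big[\sup_{\xi\in\mathcal N_\eta}\mathbb E\varphi(\xi)+\sup_{\theta\in\Theta,\ \xi\in\mathcal N_\eta}\mathbb E\{1-\varphi(\theta+\xi)\}\Big],
$$
where $\varphi:\mathbb R^n\to[0,1]$ is measurable.

We also consider an adversary who chooses $\theta=\theta(\xi)\in\Theta$ measurably after seeing the noise. The corresponding risk is $R^{\rm ad}_\eta(\Theta)\ge R_\eta(\Theta)$.

Throughout, $G$ is a standard Gaussian vector with law $\gamma_n$, $\Phi$ is the standard normal distribution function, and $|\cdot|$ is the Euclidean norm.

### 1.1 Summary of contributions and related literature

Firstly, we determine the detection boundary of every signal set in this model, with the sharp constant when $\eta=1$. To our knowledge, no such result was available for general sets. Addario-Berry et al. (2010) asked how the structure of a signal class determines its boundary, and gave general bounds in Gaussian noise that need not match. Sharp results are known for particular sets (Ingster and Suslina, 2003; Donoho and Jin, 2004), and near-optimal tests are known for convex hypotheses (Goldenshluger et al., 2015). Uncertainty about the noise is known to raise the boundary in energy detection (Tandra and Sahai, 2008) and to slow down rates in sparse models (Comminges et al., 2021).

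Secondly, we prove a dimension-free form of a conjecture of Mendelson, Paouris and Vershynin (2024). They considered Gaussian data and an adversary who sees the data. They determined the detectability radius of highly symmetric sets, and conjectured that a focused Gaussian width determines it in general. We prove this for every set, provided that the noise law is uncertain by an arbitrarily small fixed amount. Read literally, for arbitrary sets and exactly Gaussian data, the statement is false (Section 3.3).

In addition, Appendix A treats online detection and Talagrand's convexity problem. Hua, Song and Tudose (2026) solved the latter, building on Song (2026). Talagrand (1995) had shown that two summands do not suffice. We show that two summands and an arbitrarily small third one do.

Our lower bound uses an idea of Hua, Song and Tudose: a finitely supported law dominated by the Gaussian in convex order can be realised by the centroids of strongly log-concave pieces of the Gaussian measure. We prove a quantitative version in which the law is produced together with the pieces. The underlying duality is that of Strassen (1965) and Gozlan et al. (2017). Dadush et al. (2019) used a related duality to show that a set meeting every large convex body carries a sub-Gaussian law. That result loses constants, and it yields a testing lower bound directly only if the noise may be an arbitrary, even discrete, sub-Gaussian vector.

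## 2 Methodology

The procedure has two ingredients, a measure of separation and the test that attains it.

**The margin.** Let $\mathcal F$ be the set of convex functions on $\mathbb R^n$ with Lipschitz constant at most one.

**Definition 1.** The margin of $\Theta$ is
$$
\Gamma(\Theta)=\sup_{f\in\mathcal F}\Big\{\inf_{\theta\in\Theta}f(\theta)-\mathbb Ef(G)\Big\}.
$$

We have $0\le\Gamma(\Theta)\le\inf_{\theta\in\Theta}|\theta|$, and the supremum is attained (Lemma 9). For $\lambda\ge1$, convexity gives $f(\lambda\theta)\ge\lambda f(\theta)-(\lambda-1)f(0)$, and Jensen's inequality gives $f(0)\le\mathbb Ef(G)$. Hence $\Gamma(\lambda\Theta)\ge\lambda\Gamma(\Theta)$.

**The test.** Every $f\in\mathcal F$ has the form $f(y)=\sup_{s\in S}\{\langle s,y\rangle-c_s\}$ with $S$ in the unit ball. It is therefore a scan over templates $s$ with penalties $c_s$.

> **Algorithm 1 (Penalised scan).**
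> INPUT: $Y$ and $\Theta$.
> Choose $f\in\mathcal F$ attaining $\Gamma(\Theta)$.
> OUTPUT: reject if $f(Y)>\mathbb Ef(G)+\Gamma(\Theta)/2$.

The test does not depend on $\eta$. Scans without penalties lead to the following quantity of Mendelson, Paouris and Vershynin (2024).

**Definition 2.** For a nonempty set $T$ with $\inf_{t\in T}|t|>0$, the focused Gaussian width is
$$
\tilde w(T)=\inf\Big\{\mathbb E\sup_{s\in S}\langle s,G\rangle:\ S=-S\text{ is bounded and }\sup_{s\in S}\langle s,t\rangle\ge1\text{ for all }t\in T\Big\}.
$$

## 3 Theory

Section 3.1 describes the noise, and Section 3.2 contains the upper and lower bounds. Section 3.3 compares them with the case of Gaussian noise.

### 3.1 Assumptions

**Assumption 1 (Noise).** For $\eta\in(0,1]$, the class $\mathcal N_\eta$ consists of the mean-zero laws with a density $e^{-V}$ such that $V(x)-|x|^2/2$ is convex. When $\eta<1$, we also require that $|x|^2/\{2(1-\eta)\}-V(x)$ is convex.

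For smooth $V$, this says that $I\preceq\nabla^2V\preceq(1-\eta)^{-1}I$. The classes increase with $\eta$, and all of them contain $\gamma_n$. The coordinates of the noise may be dependent. We make no assumption on $\Theta$. For $\eta<1$, write
$$
c_\eta=\tfrac12\sqrt{\eta/(1-\eta)}.
$$

### 3.2 Optimal detection in nearly Gaussian noise

**Theorem 1.** *For every $\Theta$, Algorithm 1 shows that*
$$
R_1(\Theta)\le2\exp\{-\Gamma(\Theta)^2/8\}.
$$
*Moreover, $R_1^{\rm ad}(2\Theta)\le2\exp\{-\Gamma(\Theta)^2/2\}$.*

This bound uses only convexity and concentration. The factor $2$ against an adversary is the one found by Mendelson, Paouris and Vershynin. Our main result says that no other feature of the noise can be exploited.

**Theorem 2 (Lower bound).** *For every $\Theta$ and every $\eta\in(0,1)$,*
$$
R_\eta(\sqrt\eta\,\Theta)\ge2\Phi\{-c_\eta\Gamma(\Theta)\}.
$$
*This holds even if the noise is known to be standard Gaussian under the null. In particular, $R_\eta(\sqrt\eta\,\Theta)=1$ whenever $\Gamma(\Theta)=0$.*

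To compare the two theorems, take any sequence of sets $\Theta_n$. If $R_\eta(\Theta_n)\to0$, then $\Gamma(\eta^{-1/2}\Theta_n)\to\infty$, so Algorithm 1 is consistent for $\eta^{-1/2}\Theta_n$. Since $\mathcal N_\eta\subset\mathcal N_1$, we may let $\eta$ approach one. Thus, **if any test is consistent for $\Theta_n$ over $\mathcal N_1$, then Algorithm 1 is consistent for $(1+\delta)\Theta_n$, for every $\delta>0$.**

The next theorem expresses the boundary through the focused width.

**Theorem 3.** *Let $T$ be as in Definition 2, and write $\tilde w=\tilde w(T)$. For $\lambda>1$,*
$$
R_1(\lambda\tilde wT)\le2e^{-(\lambda-1)^2/(4\pi)},\qquad R^{\rm ad}_1(2\lambda\tilde wT)\le2e^{-(\lambda-1)^2/\pi}.
$$
*For $\lambda,\eta\in(0,1)$,*
$$
R^{\rm ad}_\eta(\lambda\sqrt\eta\,\tilde wT)\ge R_\eta(\lambda\sqrt\eta\,\tilde wT)\ge2\Phi\Big(-\frac{c_\eta\lambda}{1-\lambda}\Big).
$$

For fixed $\eta$ and a fixed target risk in $(0,1)$, the critical radius is therefore of order $\tilde w(T)$. The constants do not depend on $T$ or $n$, and the conclusion holds whether or not the adversary sees the noise.

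We now outline the proof of Theorem 2. To each signal $\theta_i$ in a finite subset of $\Theta$, attach an affine function that vanishes at $\theta_i$. Choose the slopes to minimise the Gaussian mean of the soft maximum of these functions. The soft maximum splits $\gamma_n$ into strongly log-concave pieces, one for each signal. First-order optimality says that the centroids of the pieces are, on average, within about $\Gamma(\Theta)$ of the signals.

Each piece is thus close to a signal plus centred noise, while the mixture of the pieces is exactly Gaussian. Adding independent Gaussian noise places the noise laws in $\mathcal N_\eta$. It also converts the distance between centroids and signals into a bound on the risk.

### 3.3 Detection in Gaussian noise

As a benchmark, suppose that the noise is Gaussian, possibly with an unknown covariance. The following periodic test is of the kind used by Smirnov (2024).

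**Proposition 4.** *Let $T=\{-1,1\}^n$, $n\ge2$ and $r\ge2\pi/\sqrt{\log n}$. There is a test for $rT$ whose two error probabilities are at most $\exp(-2n^{3/4}/\log n)$ for all $\xi\sim N(0,\Sigma)$ with $\Sigma\preceq I$. This remains true if the signal is chosen after $\xi$ is seen. On the other hand, $\tilde w(T)\ge\sqrt{2/\pi}$.*

We draw two conclusions.

- For exactly Gaussian noise, the focused width does not determine the boundary up to constants. Some uncertainty about the noise is needed in Theorem 3.
- Uncertainty about the covariance is not enough. The shape of the noise distribution must be allowed to vary, although an arbitrarily small variation suffices.

## 4 Examples

The margin is explicit for two families of symmetric problems. For vectors, let the group act by signed permutations, and let $y^\downarrow$ be the decreasing rearrangement of $(|y_i|)$. For $p\times q$ matrices, let the group act by left and right orthogonal multiplication, and let $y^\downarrow$ be the diagonal matrix of ordered singular values. In both cases, write $e=\mathbb EG^\downarrow$.

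**Proposition 5.** *If $\Theta$ is the orbit of $\theta$, then*
$$
\Gamma(\Theta)=\max\{\langle v,\theta^\downarrow-e\rangle:\ v=v^\downarrow,\ |v|\le1\}.
$$
*In particular, the following hold.*

*(i) For vectors with exactly $k$ nonzero entries, each equal to $\pm a$, the margin is $\sqrt k\,(a-\bar e_k)_+$, where $\bar e_k=k^{-1}\sum_{i\le k}e_i$.*

*(ii) For rank-one matrices with singular value $a$, the margin is $(a-\mathbb E\|G\|_{\rm op})_+$.*

*(iii) For the sphere of radius $r$ and fixed $\eta\in(0,1)$, we have $R_\eta=1$ if $r\le\sqrt\eta\,\mathbb E|G|$. If $r^2\ge(1+\delta)\eta n$ for a fixed $\delta>0$, then $R_\eta\to0$.*

In (i), the risk over $\mathcal N_1$ equals one for $a<\bar e_k$ and is at most $2e^{-k(a-\bar e_k)^2/8}$ for $a>\bar e_k$. When $k=o(n)$, we have $\bar e_k\sim\sqrt{2\log(n/k)}$. In standard Gaussian noise, the chi-squared test already succeeds when $a\gg n^{1/4}k^{-1/2}$. So for $k\ge n^{1/2+\delta}$, any fixed $\eta>0$ raises the boundary by a power of $n$.

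In (ii), the boundary over $\mathcal N_1$ is asymptotic to $\sqrt p+\sqrt q$. In standard Gaussian noise, $a\gg(pq)^{1/4}$ suffices.

Part (iii) shows that the factor $\sqrt\eta$ in Theorem 2 is exact for the sphere. For a single signal $\theta$, the margin is $|\theta|$ and Gaussian noise alone forces the risk $2\Phi(-|\theta|/2)$, so small $\eta$ brings no gain. Both ends of the range left by Theorems 1 and 2 therefore occur.

## 5 Conclusions

We have shown that a penalised scan attains the detection boundary of every signal set in strongly log-concave noise. It does so within a dimension-free factor when the noise is uncertain by any fixed amount.

Several questions are not settled here. We do not characterise the boundary in exactly Gaussian noise. For $\eta<1$, the exact constant depends on more than the margin, and we have found it only in special cases. Algorithm 1 need not be computationally efficient. Finally, we do not claim that the weight $1/(4\kappa)$ in Theorem 7 below is optimal.

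## Appendix A Two further problems

### A.1 Online detection

We observe $Y_t=\theta\mathbf 1\{t>\Delta\}+\xi_t\in\mathbb R^n$ for $t\ge1$, where $\theta\in\Theta$ and $\Delta\in\{0,1,\dots,\infty\}$ are unknown. The noise is called $\eta$-admissible if, for every $t$, the vector $(\xi_1,\dots,\xi_t)$ belongs to the class $\mathcal N_\eta$ on $\mathbb R^{nt}$. This allows weak temporal dependence. For $\alpha\in(0,1)$, put $b_t=\sqrt{2\log(2t^3/\alpha)}$.

**Theorem 6.** *There is a stopping time $\hat t$ with the following properties for all $\theta\in\Theta$ and all $1$-admissible noise. The probability of an alarm at a finite time $t\le\Delta$ is at most $\alpha$. If $\Delta<\infty$ and $\Gamma(\sqrt m\,\Theta)\ge2b_{\Delta+m}$, then $\mathbb P(\hat t>\Delta+m)\le\alpha$.*

*Conversely, let $\hat t$ be any stopping time with false alarm probability at most $\alpha$ in Gaussian white noise. For all $\eta\in(0,1)$, finite $\Delta$ and $m\ge1$,*
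$$
\sup\mathbb P(\hat t>\Delta+m)\ge2\Phi\{-c_\eta\Gamma(\sqrt{m/\eta}\,\Theta)\}-\alpha,
$$
*where the supremum is over $\theta\in\Theta$ and $\eta$-admissible noise.*

For the signals in Proposition 5(i), detection occurs once $\sqrt m\,a\ge\bar e_k+2b_{\Delta+m}/\sqrt k$. While $\sqrt m\,a\le\sqrt\eta\,\bar e_k$, no rule can guarantee detection with probability above $\alpha$.

### A.2 Creating convexity with a small third summand

**Theorem 7.** *Let $0<\kappa<1/2$ and $L=1/(4\kappa)$. For every Borel set $A\subset\mathbb R^n$ with $\gamma_n(A)>2/3$, the Minkowski sum*
$$
(L+\kappa)A+LA+\kappa A
$$
*contains a closed convex set of Gaussian measure at least $1/2$.*

## Appendix B Proofs of main results

**Proof of Theorem 1.** Let $f$ attain $\Gamma=\Gamma(\Theta)$, normalised so that $\mathbb Ef(G)=0$. By Lemma 8, $\mathbb Ef(\xi)\le0$ and $\mathbb Ef(\theta+\xi)\ge f(\theta)\ge\Gamma$ for $\theta\in\Theta$. By the concentration inequality in the same lemma, each error probability is at most $e^{-\Gamma^2/8}$.

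Against an adversary, reject when $f(Y)>\Gamma$. The type I error is at most $e^{-\Gamma^2/2}$. If $Y=\xi+2\theta$ with $\theta\in\Theta$, convexity gives
$$
f(Y)\ge2f(\theta)-f(-\xi)\ge2\Gamma-f(-\xi).
$$
Acceptance therefore implies $f(-\xi)\ge\Gamma$. Since $-\xi\in\mathcal N_1$, this has probability at most $e^{-\Gamma^2/2}$. ∎

**Proof of Theorem 2.** Fix $\delta>0$, and take $\theta_i,p_i,\xi_i$ and $Q$ from Lemma 12. The law $\gamma_n$ belongs to the null. By Lemma 11, each law of $\sqrt\eta\,\theta_i+\xi_i$ belongs to the alternative. The worst type II error is at least its average under the weights $p_i$. Hence every test has risk at least
$$
\int\varphi\,d\gamma_n+\int(1-\varphi)\,dQ\ge2\Phi\{-c_\eta(\Gamma(\Theta)+\delta)\}.
$$
Let $\delta\to0$. ∎

**Proof of Theorem 3.** By Theorems 1 and 2, it suffices to prove
$$
\Gamma(\lambda\tilde wT)\ge\sqrt{2/\pi}\,(\lambda-1)\quad(\lambda>1),\qquad\Gamma(\lambda\tilde wT)\le\frac{\lambda}{1-\lambda}\quad(0<\lambda<1).\tag{1}
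$$

**Step 1.** Let $S$ be feasible in Definition 2. Write $w=\mathbb E\sup_{s\in S}\langle s,G\rangle$ and $\ell=\sup_{s\in S}|s|$. Since $S=-S$, we have $w\ge\sqrt{2/\pi}\,\ell$. For $r>w$, the function $f(y)=\ell^{-1}\sup_{s\in S}\langle s,y\rangle$ gives
$$
\Gamma(rT)\ge(r-w)/\ell\ge\sqrt{2/\pi}\,(r/w-1).
$$
Letting $w\downarrow\tilde w$ proves the first inequality in (1).

**Step 2.** Suppose that $u=\Gamma(rT)>0$. Take $f\in\mathcal F$ with $\mathbb Ef(G)=0$ and $f\ge u$ on $rT$. For $t\in T$, let $g_t$ be a subgradient of $f$ at $rt$, and put $d_t=\langle g_t,rt\rangle-f(rt)$. Then
$$
\langle g_t,y\rangle\le f(y)+d_t\quad\text{for all }y,\qquad d_t\ge-f(0)\ge0,\qquad\langle g_t,rt\rangle\ge d_t+u.
$$
The vectors $s_t=rg_t/(d_t+u)$ therefore satisfy $|s_t|\le r/u$, $\langle s_t,t\rangle\ge1$ and $\langle s_t,y\rangle\le r\{1+f(y)_+/u\}$.

The set $S=\{\pm s_t:t\in T\}$ is feasible. Since $f(G)$ has mean zero and variance at most one, $\mathbb Ef(G)_+\le1/2$. It follows that
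$$
\tilde w\le r\big[1+u^{-1}\mathbb E\{f(G)_++f(-G)_+\}\big]\le r(1+1/u).
$$
Taking $r=\lambda\tilde w$ gives the second inequality in (1). ∎

**Proof of Proposition 4.** Let $h(y)=\sum_i\cos(\pi y_i/r)$, and reject when $h(Y)\le0$. For every $\theta\in rT$, we have $h(\theta+\xi)=-h(\xi)$. Both errors are therefore at most $\mathbb P\{h(\xi)\le0\}$, however $\theta$ is chosen.

Now $\mathbb Eh(\xi)\ge ne^{-\pi^2/(2r^2)}$, and $h(\Sigma^{1/2}\cdot)$ is $\pi\sqrt n/r$-Lipschitz. Gaussian concentration gives
$$
\mathbb P\{h(\xi)\le0\}\le\exp\{-nr^2e^{-\pi^2/r^2}/(2\pi^2)\}\le\exp(-2n^{3/4}/\log n).
$$
Finally, Proposition 5(i) with $k=n$ shows that $\Gamma(\sqrt{2/\pi}\,T)=0$. The first inequality in (1) then forces $\tilde w(T)\ge\sqrt{2/\pi}$. ∎

**Proof of Proposition 5.** **Step 1.** The rearrangement inequality, or von Neumann's trace inequality for matrices, gives $\max_h\langle v,hy\rangle=\langle v^\downarrow,y^\downarrow\rangle$, where $h$ ranges over the group. For $v=v^\downarrow$ with $|v|\le1$, the function $y\mapsto\langle v,y^\downarrow\rangle$ is therefore in $\mathcal F$. It gives $\Gamma(\Theta)\ge\langle v,\theta^\downarrow-e\rangle$.

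Conversely, let $f$ attain $\Gamma(\Theta)$. Averaging over the group, we may assume that $f$ is invariant. Then $\mathbb Ef(G)=\mathbb Ef(G^\downarrow)\ge f(e)$. If $g$ is a subgradient of $f$ at $\theta$, then $|g|\le1$ and
$$
f(e)=\max_hf(he)\ge f(\theta)+\max_h\langle g,he\rangle-\langle g,\theta\rangle\ge f(\theta)-\langle g^\downarrow,\theta^\downarrow-e\rangle.
$$
This proves the formula.

**Step 2.** In (i), the coordinates beyond the $k$th make a nonpositive contribution. On the first $k$ coordinates, $v_i$ is nonincreasing and $a-e_i$ is nondecreasing. Chebyshev's sum inequality gives
$$
\sum_{i\le k}v_i(a-e_i)\le(a-\bar e_k)\sum_{i\le k}v_i\le\sqrt k\,(a-\bar e_k)_+.
$$
The bound is attained by $v=0$ or by $v_i=k^{-1/2}\mathbf 1\{i\le k\}$. The same argument with $k=1$ proves (ii).

**Step 3.** The first claim in (iii) follows from (ii) with $p=1$ and Theorem 2. For the second, let $\xi\in\mathcal N_\eta$. Its potential $V$ has a Lipschitz gradient, and integration by parts gives
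$$
\mathbb E\langle\xi,\nabla V(\xi)\rangle=n,\qquad\mathbb E|\nabla V(\xi)|^2=\mathbb E\operatorname{tr}\nabla^2V(\xi)\le n/(1-\eta).
$$
By the Cauchy–Schwarz inequality, $\mathbb E|\xi|^2\ge(1-\eta)n$. Lemma 8 now yields $\mathbb E|\xi|\le\sqrt n$ and
$$
\mathbb E|\theta+\xi|\ge\{r^2+(1-\eta)n-1\}^{1/2}\ge\{(1+\delta\eta)n-1\}^{1/2}.
$$
The gap between these bounds diverges. By concentration, thresholding $|Y|$ at their midpoint is consistent. ∎

## Appendix C Auxiliary lemmas

### C.1 Standard facts

**Lemma 8.** *Let $\xi\in\mathcal N_1$.*

*(i) For $f\in\mathcal F$ and $\theta\in\mathbb R^n$, we have $\mathbb Ef(\xi)\le\mathbb Ef(G)$ and $\mathbb Ef(\theta+\xi)\ge f(\theta)$.*

*(ii) The vector $\xi$ has the law of $\Psi(G)$ for a $1$-Lipschitz map $\Psi$. Consequently, every $1$-Lipschitz function $h$ satisfies $\operatorname{Var}h(\xi)\le1$ and $\mathbb P\{h(\xi)-\mathbb Eh(\xi)\ge x\}\le e^{-x^2/2}$ for $x\ge0$.*

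The first inequality in (i) is Theorem 1.1 of Hargé (2004), and the second is Jensen's inequality. Part (ii) is the contraction theorem of Caffarelli (2000), followed by the Gaussian Poincaré and concentration inequalities.

**Lemma 9.** *The supremum in Definition 1 is attained. For every $\delta>0$, there is a finite nonempty $F\subset\Theta$ with $\Gamma(F)\le\Gamma(\Theta)+\delta$.*

*Proof.* We may restrict attention to $f\in\mathcal F$ with $f(0)=0$. By the Arzelà–Ascoli theorem, these functions form a compact set under locally uniform convergence. For each $\theta$, the map $f\mapsto f(\theta)-\mathbb Ef(G)$ is continuous by dominated convergence. The infimum of these maps is upper semicontinuous, so it attains its supremum.

The closed sets $\{f:f(\theta)-\mathbb Ef(G)\ge\Gamma(\Theta)+\delta\}$, for $\theta\in\Theta$, have empty intersection. Hence finitely many of them have empty intersection, and their indices form $F$. ∎

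### C.2 The least favourable mixture

**Lemma 10.** *Let $F=\{\theta_1,\dots,\theta_k\}$ and $\tau>0$. There are positive log-concave functions $\pi_1,\dots,\pi_k$ on $\mathbb R^n$, summing to one, such that $p_i=\mathbb E\pi_i(G)$ and $\mu_i=\mathbb E\{G\pi_i(G)\}/p_i$ satisfy*
$$
\sum_{i=1}^kp_i|\theta_i-\mu_i|\le\Gamma(F)+\tau\log k.
$$

*Proof.* For $v=(v_1,\dots,v_k)$ with all $|v_i|\le1$, define
$$
f_v(y)=\tau\log\sum_{i=1}^k\exp\frac{\langle v_i,y-\theta_i\rangle}{\tau},\qquad\pi_i(y)=\exp\frac{\langle v_i,y-\theta_i\rangle-f_v(y)}{\tau}.
$$
The function $f_v$ is convex, with gradient $\sum_i\pi_iv_i$, so $f_v\in\mathcal F$. The $\pi_i$ are positive, log-concave and sum to one. The $i$th term in the sum equals one at $y=\theta_i$, so $f_v(\theta_i)\ge0$. By the definition of the margin,
$$
\mathbb Ef_v(G)\ge-\Gamma(F).\tag{2}
$$

Choose $v$ to minimise the continuous function $\mathbb Ef_v(G)$ over the product of unit balls. We may differentiate under the expectation, and the gradient with respect to $v_i$ is
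$$
\mathbb E\{\pi_i(G)(G-\theta_i)\}=p_i(\mu_i-\theta_i).
$$
At the minimiser, $\langle\mu_i-\theta_i,z-v_i\rangle\ge0$ whenever $|z|\le1$. Therefore
$$
\langle v_i,\mu_i-\theta_i\rangle=-|\mu_i-\theta_i|.\tag{3}
$$

The definition of $\pi_i$ gives the identity
$$
f_v(y)=\sum_i\pi_i(y)\langle v_i,y-\theta_i\rangle-\tau\sum_i\pi_i(y)\log\pi_i(y).
$$
The last term, including its sign, is at most $\tau\log k$. Taking expectations and using (3), we obtain
$$
\mathbb Ef_v(G)\le-\sum_ip_i|\mu_i-\theta_i|+\tau\log k.
$$
Together with (2), this proves the lemma. ∎

**Lemma 11.** *Let $W\in\mathcal N_1$, let $U$ be an independent standard Gaussian vector, and let $\eta\in(0,1)$. Then $\xi=\sqrt\eta\,W+\sqrt{1-\eta}\,U$ belongs to $\mathcal N_\eta$.*

*Proof.* The vector $\xi$ is centred and has a smooth positive density $e^{-V}$. Differentiation gives
$$
\nabla^2V(y)=\frac{I}{1-\eta}-\frac{\eta}{(1-\eta)^2}\operatorname{Cov}(W\mid\xi=y).
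$$
This proves the upper bound on the Hessian. The conditional law of $W$ is strongly log-concave with parameter $1+\eta/(1-\eta)=(1-\eta)^{-1}$. By Lemma 8(ii), after centring and rescaling, its covariance is at most $(1-\eta)I$. Hence $\nabla^2V\succeq I$. ∎

**Lemma 12.** *Let $\eta\in(0,1)$ and $\delta>0$. There are $\theta_1,\dots,\theta_k\in\Theta$, probabilities $p_i$ and vectors $W_i\in\mathcal N_1$ with the following property. Put $\xi_i=\sqrt\eta\,W_i+\sqrt{1-\eta}\,U$, with $U$ an independent standard Gaussian vector, and let*
$$
Q=\sum_ip_i\operatorname{Law}(\sqrt\eta\,\theta_i+\xi_i).
$$
*Then every test $\varphi$ satisfies*
$$
\int\varphi\,d\gamma_n+\int(1-\varphi)\,dQ\ge2\Phi\{-c_\eta(\Gamma(\Theta)+\delta)\}.
$$

*Proof.* Apply Lemma 9 and then Lemma 10 with $\tau$ small, so that $\sum_ip_i|\theta_i-\mu_i|\le\Gamma(\Theta)+\delta$. Draw $G$, and then draw an index $J$ with $\mathbb P(J=i\mid G)=\pi_i(G)$.

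Let $W_i$ have the conditional law of $G-\mu_i$ given $J=i$. This law is centred. Its density is proportional to $e^{-|w+\mu_i|^2/2}\pi_i(w+\mu_i)$, so $W_i\in\mathcal N_1$.

With $U$ independent of $(G,J)$, define
$$
Y_0=\sqrt\eta\,G+\sqrt{1-\eta}\,U,\qquad Y_1=Y_0+\sqrt\eta\,(\theta_J-\mu_J).
$$
Then $Y_0\sim\gamma_n$ and $Y_1\sim Q$. Given $(G,J)$, both vectors are Gaussian with covariance $(1-\eta)I$, and their means are at distance $\sqrt\eta\,|\theta_J-\mu_J|$. The Neyman–Pearson lemma gives
$$
\mathbb E\{\varphi(Y_0)+1-\varphi(Y_1)\mid G,J\}\ge2\Phi(-c_\eta|\theta_J-\mu_J|).
$$
The function $x\mapsto\Phi(-c_\eta x)$ is convex and decreasing on $[0,\infty)$. The result follows from Jensen's inequality. ∎

## Appendix D Proofs of the results in Appendix A

**Proof of Theorem 6.** **Step 1.** Let $f_m$ attain $\Gamma(\sqrt m\,\Theta)$, with $\mathbb Ef_m(G)=0$, and put $S_{t,m}=m^{-1/2}\sum_{j=t-m+1}^tY_j$. Stop at the first $t$ such that $f_m(S_{t,m})>b_t$ for some $m\le t$.

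As a function of $(Y_1,\dots,Y_t)$, the statistic $f_m(S_{t,m})$ is convex and $1$-Lipschitz, and it has mean zero in Gaussian white noise. By Lemma 8, the false alarm probability is at most $\sum_{t\ge1}te^{-b_t^2/2}\le\alpha$.

At time $t=\Delta+m$, the statistic has mean at least $\Gamma(\sqrt m\,\Theta)\ge2b_t$. It fails to exceed $b_t$ with probability at most $e^{-b_t^2/2}\le\alpha$.

**Step 2.** Apply Lemma 12 to $\sqrt{m/\eta}\,\Theta$. Rotate the block $(Y_{\Delta+1},\dots,Y_{\Delta+m})$ in the time index so that its first component is $S_{\Delta+m,m}$. This component has mean $\sqrt m\,\theta$, and the others have mean zero.

For the $i$th signal, give the first component the noise $\xi_i$. Give every other component, and every other time point, independent standard Gaussian noise. Each initial segment of the resulting noise sequence has the form in Lemma 11, because Prékopa's theorem shows that marginals of laws in $\mathcal N_1$ are in $\mathcal N_1$. The noise is therefore $\eta$-admissible.

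The conditional probability of $\{\hat t\le\Delta+m\}$ given the first component is a test $\varphi$ with $\int\varphi\,d\gamma_n\le\alpha$. Lemma 12 gives the claim as $\delta\to0$. ∎

The next lemma adapts a martingale argument that is known for equal weights (Eldan and Mikulincer, 2020).

**Lemma 13.** *Let $\xi$ be as in Lemma 11, and let $a+b=1$ and $a-b=\sqrt{1-\eta}$. Then $\xi$ has the law of $aG_1+bG_2$, where $G_1$ and $G_2$ are possibly dependent standard Gaussian vectors.*

*Proof.* By Lemma 8(ii) and the Clark–Ocone formula, we may write $W=\int_0^1H_t\,dB_t$, where $B$ is a Brownian motion and $\|H_t\|_{\rm op}\le1$. Represent $U$ by an independent Brownian motion. By Lévy's characterisation, there is a Brownian motion $B'$ with
$$
\xi=\int_0^1\Sigma_t\,dB'_t,\qquad\Sigma_t=\{\eta H_tH_t^\top+(1-\eta)I\}^{1/2}.
$$
The spectrum of $\Sigma_t$ lies in $[a-b,a+b]$. Consequently, $C_t=\{\Sigma_t^2+(a^2-b^2)I\}(2a\Sigma_t)^{-1}$ has spectrum in $[0,1]$.

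Put $D_t=(I-C_t^2)^{1/2}$, let $B''$ be a further independent Brownian motion, and define
$$
G_1=\int_0^1(C_t\,dB'_t+D_t\,dB''_t),\qquad G_2=\frac1b\int_0^1\{(\Sigma_t-aC_t)\,dB'_t-aD_t\,dB''_t\}.
$$
The matrices $\Sigma_t,C_t,D_t$ are symmetric and commute. They satisfy $C_t^2+D_t^2=I$ and $(\Sigma_t-aC_t)^2+a^2D_t^2=b^2I$. Both integrals are therefore standard Gaussian, and $aG_1+bG_2=\xi$. ∎

**Proof of Theorem 7.** Put $M=L+\kappa>1$, $\eta=M^{-2}$, $a=L/M$ and $b=\kappa/M$. Then $a+b=1$ and $(a-b)^2=1-4L\kappa/M^2=1-\eta$. Let $\Theta$ be the complement of $MA+LA+\kappa A$. If $\Theta$ is empty, there is nothing to prove.

**Step 1.** Suppose that $\Gamma(\Theta)=0$, and choose $0<\epsilon<3\gamma_n(A)-2$. By Lemma 12, there is a random index $J$ such that $Y=\sqrt\eta\,\theta_J+\xi_J$ is within total variation distance $\epsilon$ of $\gamma_n$. Applying Lemma 13 conditionally on $J$, we may write $\xi_J=aG_1+bG_2$ with $G_1,G_2$ standard Gaussian.

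With probability at least $3\gamma_n(A)-2-\epsilon>0$, the vectors $Y$, $-G_1$ and $-G_2$ all lie in $A$. On this event,
$$
\theta_J=MY+L(-G_1)+\kappa(-G_2)\in MA+LA+\kappa A.
$$
This contradicts $\theta_J\in\Theta$.

**Step 2.** Hence some $f\in\mathcal F$ satisfies $f>\mathbb Ef(G)$ on $\Theta$. The closed convex set $K=\{f\le\mathbb Ef(G)\}$ is therefore contained in $MA+LA+\kappa A$. The median of a convex function of a Gaussian vector does not exceed its mean (Kwapień, 1994), so $\gamma_n(K)\ge1/2$. ∎
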